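\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{kernelrule}{Step}

\begin{document}

\title{\bf Weighted Cluster Editing:\\ Kernelization below $2k$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since 2010, the smallest known kernel for the weighted {\sc cluster editing}
problem has had $2k$ vertices. We give a polynomial-time kernelization with at
most $(6/5+\varepsilon)k$ vertices, for every fixed $\varepsilon>0$. The new
parameter is bounded by a polynomial in $k$. The algorithm first merges vertices
in dense sets that have a small cut. It then replaces many vertices of the
remaining small sets by a few new vertices that simulate them. We also show that
no kernel with a polynomially bounded parameter has ${\cal O}(k^{1-\varepsilon})$
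vertices, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}

Measured similarities are seldom transitive: a data set may report that $a$
resembles $b$ and $b$ resembles $c$, but that $a$ and $c$ differ. One way to
cluster such data is to overrule a cheapest set of measurements so that the
relation becomes an equivalence. This task is studied as correlation clustering
in machine learning \cite{BBC} and as {\sc cluster editing} in graph algorithms,
and it is NP-hard even when all measurements have the same weight \cite{SST}.

Let $G=(V,E)$ be a graph, and let $\pi$ assign a positive integer or $+\infty$
to every pair of vertices. Deleting or inserting the edge $uv$ costs $\pi(uv)$.
\begin{quote}
(Weighted) {\sc cluster editing}: Given $(G,\pi,k)$, decide whether deletions
and insertions of total cost at most $k$ can turn $G$ into a disjoint union of
cliques.
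\end{quote}
As in \cite{CC}, a {\it kernelization algorithm} maps an instance in polynomial
time to an equivalent instance whose parameter $k'$ and number of vertices are
bounded by functions of $k$. The number of vertices is the kernel size.

For unit weights, the kernel size went from ${\cal O}(k^2)$ \cite{GGHN} through
$24k$ \cite{FLRS} and $4k$ \cite{Guo} to $2k$ \cite{CM}. For general weights,
B\"ocker et al.\ \cite{BBBT} gave a quadratic kernel, and Cao and Chen \cite{CC}
obtained $2k$ vertices in ${\cal O}(n^2)$ time by an argument based on edge cuts.
A recent account still ends this history at $2k$ \cite{FKSSS}, and we know of no
smaller bound.

Our main result lowers the bound for the weighted problem.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, the weighted {\sc cluster editing} problem has
a polynomial-time kernelization algorithm that produces at most
$(6/5+\varepsilon)k$ vertices. The new parameter and the new weights are bounded
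by a polynomial in $k$.
\end{theorem}

The smaller kernel has a price: the parameter may grow, as the definition in
\cite{CC} permits, and the running time is a polynomial of high degree. Running
the algorithm of \cite{CC} first makes the time ${\cal O}(n^2)+k^{{\cal O}(1)}$.
Our second result shows that a linear number of vertices is essentially necessary.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the weighted
{\sc cluster editing} problem cannot be compressed in polynomial time to
${\cal O}(k^{2-\varepsilon})$ bits, and it has no kernel with
${\cal O}(k^{1-\varepsilon})$ vertices and a polynomially bounded parameter.
\end{theorem}

\paragraph{Our contribution.} Charge half the cost of each edit to each of its
ends. The bound $2k$ holds when every cluster of $s$ vertices is charged at least
$s/2$. We go further in three stages.
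\begin{enumerate}
\item A merging rule raises the charge to $s-1$, with one exception for $s=4$.
Its analysis compares the different ways in which one set can be broken up.
\item Every cluster that is still charged less than $5s/6$ has at most five
vertices. We show that it contains vertices with few possible partners, and that
enough of them can be placed in independent pieces of constant size.
\item A gadget replaces each piece, however large the constant, by two vertices
on average.
\end{enumerate}
The quantity $\rho$ below and the idea of cutting a set out of a solution are due
to Cao and Chen \cite{CC}. Merging vertices in weighted instances follows
B\"ocker et al.\ \cite{BBBT}; other local criteria for fixing pairs are given by
Lange et al.\ \cite{LAS}. The pieces are found by the method of Edwards and
Farr \cite{EF}.

\section{Exchange Lemmas}\label{sec:exchange}

We work with a form of the problem that is closed under merging. An {\it instance}
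consists of a vertex set $V$, a budget $k$, and nonnegative integers $p(uv)$ and
$q(uv)$ for each pair, with $p(uv)+q(uv)\ge1$. A {\it solution} is a partition of
$V$ into {\it clusters}. It pays $p(uv)$ if it separates $u$ and $v$, and $q(uv)$
if it joins them. An edge of $G$ has $p=\pi$ and $q=0$, and a non-edge has $p=0$
and $q=\pi$. Lowering a cost above $k+1$ to $k+1$ does not change the answer. We
do this at the start and whenever $k$ decreases.

Put $w=p-q$, so that $1-2q\le w\le 2p-1$ on every pair. We write $p(A,B)$ for the
sum of $p$ over the pairs between disjoint sets $A$ and $B$, and $p(A)$ for the
sum inside $A$; likewise for $q$ and $w$. The {\it gain} of a solution is the sum
of $w$ over the joined pairs. Its cost is $p(V)$ minus its gain.

A set $T$ is {\it cohesive} if $w(A,T\setminus A)\ge1$ for every nonempty proper
subset $A$. An optimal solution is {\it finest} if no optimal solution joins fewer
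pairs. The clusters of a finest solution are cohesive, since otherwise one of
them could be split.

For a set $C$ we always write $s=|C|$ and $\overline C=V\setminus C$. Let
$N(C)=\{y\in\overline C: p(C,y)>0\}$ and
\[ \rho=\rho(C)=2q(C)+p(C,\overline C). \]
The sum of $\rho$ over the clusters of a solution is twice its cost.

A {\it configuration} of $C$ is a partition of $C$ into {\it parts} $A_1,A_2,\dots$,
together with disjoint, possibly empty {\it groups}
$Z_1,Z_2,\ldots\subseteq\overline C$. A solution induces the configuration in which
the sets $A_i\cup Z_i$ are its clusters that meet $C$. The {\it companions} of
$y\in\overline C$ are the vertices of $A_i$ if $y\in Z_i$; a vertex in no group
has none. A {\it cross pair} has exactly one end in $C$. Each pair with an end in
$C$ has a nonnegative {\it defect}:
\[
\begin{array}{l|cc}
 & \text{joined} & \text{separated}\\ \hline
\text{pair inside } C & 2q & p+q-1\\
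\text{cross pair} & q & p
\end{array}
\]
Let $\Delta$ be the total defect, let $\sigma=\sum_{i<j}|A_i||A_j|$, and put
$\Phi=\sigma+\Delta$. We write $\Phi(C,Z)$ for the value of the configuration with
the single part $C$ and the group $Z$.

\begin{lemma}\label{lem:basic}
Let $C$ be a nonempty set of vertices.
\begin{enumerate}
\item Every configuration satisfies
$\Phi=\rho+\sum_{i<j}w(A_i,A_j)-\sum_i w(A_i,Z_i)$.
\item If two solutions induce the same partition of $\overline C$, then the
difference of their costs is the difference of their values $\Phi$.
\item If a cross pair is joined in exactly one of two configurations, then its two
defects add up to $p+q\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A separated pair inside $C$ contributes $p+q$ to $\Phi$ and $2q$ to $\rho$. A joined
cross pair contributes $q$ to $\Phi$ and $p$ to $\rho$. All other pairs contribute
equally. This proves (1). Hence the gain of a solution is its gain inside
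$\overline C$ plus $w(C)+\rho-\Phi$, which gives (2). Part (3) is read off the table.
\end{proof}

We use part (3) constantly. In particular, if the pairs at $y\in\overline C$ have no
defect in either of two configurations, then $y$ has the same companions in both.

Call $C$ {\it cheap} if $s\ge2$ and $\rho\le\max\{2s-2,3\}$. If $s\ge3$, a
configuration with the parts $\{v\}$ and $C-v$ is a {\it peeling} of $v$, and the
group of $C-v$ is its {\it main group}. A configuration with at least two parts is
{\it stable} if $\Phi<\rho$ and $\Phi<\Phi(C,Z_i)$ for every group $Z_i$. For a
peeling, the second condition is required only of the main group.

\begin{lemma}\label{lem:safe}
If no stable configuration of $C$ separates $u,v\in C$, then some optimal solution
joins $u$ and $v$.
\end{lemma}

\begin{proof}
If an optimal solution separates $u$ and $v$, its configuration is not stable. So
$\Phi\ge\rho=\Phi(C,\emptyset)$, or $\Phi\ge\Phi(C,Z_i)$ for some $i$. By
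Lemma~\ref{lem:basic}(2), moving all of $C$ into a new cluster, or into the cluster
of $Z_i$, does not increase the cost.
\end{proof}

\begin{lemma}\label{lem:stable}
Consider a stable configuration of a cheap set $C$.
\begin{enumerate}
\item If it is a peeling of $v$, with group $Y$ for $v$ and main group $Z$, then
$\Delta\le s-2$ and
\begin{equation}\label{eq:peel}
w(v,Y)-w(v,Z)\ge w(v,C-v)+1 .
\end{equation}
\item If it is not a peeling, then $\Delta\le1$.
\item If $C$ is cohesive, then some group is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=2$ we have $\Phi\le2$ and $\sigma=1$. For $s\ge3$ we have $\Phi\le2s-3$; a
peeling has $\sigma=s-1$, and every other split has $\sigma\ge2s-4$. This gives the
bounds on $\Delta$. By Lemma~\ref{lem:basic}(1), inequality (\ref{eq:peel}) says that
$\Phi<\Phi(C,Z)$. If $C$ is cohesive and all groups are empty, then
$\Phi-\rho=\frac12\sum_i w(A_i,C\setminus A_i)>0$, contrary to stability.
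\end{proof}

A vertex is {\it loose} in $C$ if it has a stable peeling. The next lemma is the
heart of the merging rule.

\begin{lemma}\label{lem:loose}
A cheap cohesive set has at most two loose vertices.
\end{lemma}

\begin{proof}
Suppose that $u,v,x$ have stable peelings $Q_u,Q_v,Q_x$. Let $Y_u,Y_v,Y_x$ be their
own groups, and $Z_u,Z_v,Z_x$ the main groups. Each peeling has total defect at
most $s-2$.

Assume first that two main groups are equal, say $Z_u=Z_v=Z$. Since $Y_v$ avoids $Z$,
inequality (\ref{eq:peel}) shows that the cross pairs at $v$ have, in $Q_u$, defect
at least
\[ p(v,Y_v)+q(v,Z)\ge w(v,C-v)+1, \]
which is positive by cohesion. Put $C'=C\setminus\{u,v\}$. The pairs at $v$ therefore
have total defect in $Q_u$ at least
\[ 2q(v,C')+\bigl(p(uv)+q(uv)-1\bigr)+w(v,C')+w(uv)+1\ \ge\ s-2+2p(uv). \]
Hence $q(uv)\ge1$, and only pairs at $v$ have a defect in $Q_u$. If also $Z_x=Z$, the
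same argument shows that only pairs at $x$ have a defect in $Q_u$. This is false,
because a cross pair at $v$ has one. So there is a vertex $y\in Z\triangle Z_x$. The
$s-3$ pairs between $y$ and $C\setminus\{u,v,x\}$ are joined in exactly one of $Q_u$
and $Q_x$, so each has a defect in $Q_x$. The pair $uv$ has defect at least $2$ in
$Q_x$. The total is at least $s-1$, a contradiction.

Thus the three main groups are distinct. By parity, two of them differ in at least
two vertices, say $y,y'\in Z_v\triangle Z_x$. The $2(s-2)$ pairs between $\{y,y'\}$ and
$C\setminus\{v,x\}$ are joined in exactly one of $Q_v$ and $Q_x$. They use up all the
defect available in these two peelings. So each of them has $p+q=1$, and no other
pair has a defect in $Q_v$ or $Q_x$.

Every $z\in\overline C\setminus\{y,y'\}$ then has the same companions in $Q_v$ and
$Q_x$. These peelings share no part, so $z$ has no companions and $p(C,z)=0$. Such a
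vertex cannot lie in $Z_u$, where it would cause defect at least $s-1$. It follows that
\[ w(u,Y_u)-w(u,Z_u)\le|w(uy)|+|w(uy')|=2 . \]
On the other hand, every pair inside $C$ at $u$ is joined in $Q_v$ or in $Q_x$, so it
has $q=0$. Thus $w(u,C-u)\ge s-1\ge2$, which contradicts (\ref{eq:peel}).
\end{proof}

\section{The kernelization algorithm}\label{sec:kernel}

\paragraph{Merging.} To {\it merge} $u$ and $v$, replace them by one vertex whose costs
$p$ and $q$ to each other vertex are the sums of those of $u$ and $v$, and decrease $k$
by $q(uv)$. The solutions of the new instance correspond to the old solutions that join
$u$ and $v$. We apply the following two steps exhaustively, and reject if $k$ becomes
negative.

\begin{kernelrule}\label{step:isolated}
Delete a vertex $v$ with $p(v,V-v)=0$.
\end{kernelrule}

\begin{kernelrule}\label{step:merge}
If a cheap set $C$ contains two vertices that no stable configuration of $C$ separates,
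merge them.
\end{kernelrule}

\begin{lemma}
Steps \ref{step:isolated} and \ref{step:merge} preserve the answer and take polynomial time.
\end{lemma}

\begin{proof}
The vertex in Step~\ref{step:isolated} can form its own cluster at no cost.
Step~\ref{step:merge} is correct by Lemma~\ref{lem:safe}.

A cheap set has $\rho<2s$, so some $x\in C$ has $q(x,C-x)+p(x,\overline C)\le1$. Then $C$
differs from $\{x\}\cup\{y:w(xy)>0\}$ in at most one vertex. All cheap sets can therefore
be listed.

The main group $Z$ of a stable peeling of $v$ satisfies $(s-1)|Z|\le\rho+\Delta<3(s-1)$,
so $|Z|\le2$. Given $v$ and $Z$, both conditions for stability are easiest to meet when
the group of $v$ is $\{y\notin C\cup Z:w(vy)>0\}$. So we can find the loose vertices.

Every other stable configuration has $\Delta\le1$. If three or more vertices lie outside
a largest part, then $\sigma\ge3s-9$, which forces $s\le6$. Hence there are ${\cal O}(s^2)$
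partitions of $C$ to try. For each of them, a vertex of $\overline C$ has at most one
placement without defect, so only ${\cal O}(n)$ choices of groups have $\Delta\le1$.
\end{proof}

From now on the instance is {\it reduced}, meaning that neither step applies.

\begin{lemma}\label{lem:reduced}
Let $C$ be a cohesive set with $s\ge2$ in a reduced instance.
\begin{enumerate}
\item Either $\rho\ge2s-2$, or $s=4$, $\rho=5$ and $|N(C)|\le2$.
\item If $C$ is cheap, then $w(C,Z)\le s$ for every $Z\subseteq\overline C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\rho\le2s-3$, so that stable configurations have $\Phi\le2s-4$. For
$s=2$ there are none, and Step~\ref{step:merge} applies. For $s\ge3$ they have two parts,
and those that are not peelings have $\Delta=0$. Any two stable configurations with
$\Delta=0$ give the same companions to every vertex of $\overline C$. By
Lemma~\ref{lem:stable}(3) they share a part, and so they have the same partition of $C$.

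If $s=3$, the stable peelings also have $\Delta=0$, so some two vertices are never
separated. If $s\ge5$, at least three vertices are not loose, by Lemma~\ref{lem:loose}.
Two of them lie in the same part of the common partition, if that partition exists, and
these two are never separated. Both cases contradict reducedness.

So $s=4$. Two vertices are not loose, and some stable configuration separates them. It has
two parts of size two and $\Delta=0$, whence $\rho>\Phi=4$. Every $y\in N(C)$ has two
companions in it, with $q=0$ to both. Thus $p(C,y)\ge2$, and $|N(C)|\le2$.

(2) Suppose that $w(C,Z_0)\ge s+1$. Let $Q_0$ be the configuration with the single part $C$
and the group $Z_0$. Its total defect is $d=\rho-w(C,Z_0)$, so $d\le s-3$ if $s\ge3$, and
$d=0$ if $s=2$. In either case $d\le s-2$, while every split has $\Phi\ge s-1$.

Let $Q$ be stable and not a peeling. By stability, $Z_0$ is not one of its groups. Take
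$y\in Z_0$, and let $A$ be its set of companions in $Q$. The pairs between $y$ and
$C\setminus A$ are joined in $Q_0$ only. If $A\neq\emptyset$, take a vertex $f$ in the
symmetric difference of $Z_0$ and the group of $A$. The pairs between $f$ and $A$ are
joined in exactly one of $Q$ and $Q_0$. Altogether we have $s$ such pairs, so $Q$ has
$\Delta\ge s-d\ge2$. This contradicts Lemma~\ref{lem:stable}(2).

Hence all stable configurations are peelings. For $s=2$ there are none. For $s=3$ there
are none either: the main group would differ from $Z_0$, and $d=0$ would give $\Delta\ge2$.
For $s\ge4$, two vertices are not loose. In every case Step~\ref{step:merge} applies, a
contradiction.
\end{proof}

Fix a finest optimal solution $S$ of the reduced instance. By Step~\ref{step:isolated} and
Lemma~\ref{lem:reduced}(1), each of its clusters has $\rho\ge s$. We may therefore reject
if $n=|V|>2k$.

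\paragraph{Vertices with few partners.} For any set $C$, the configuration induced by $S$
has the following properties.
\begin{enumerate}
\item[(A1)] $w(A_i,Z_i)\ge1$ whenever $Z_i\neq\emptyset$.
\item[(A2)] $\Phi\le\rho$, and if $\Phi=\rho$, then $\sum_i|A_i||Z_i|\le\sigma$.
\end{enumerate}
The first is cohesion. For the second, making $C$ a cluster changes the cost by $\rho-\Phi$
and the number of joined pairs by $\sigma-\sum_i|A_i||Z_i|$. Call a configuration with
these two properties {\it admissible}.

Let $|C|\le5$, $\rho(C)\le8$ and $v\in C$. Define $L(C,v)$ as the union of $C$ and of the
groups that the part of $v$ has in admissible configurations. This set contains the cluster
of $v$ in $S$. It can be computed in polynomial time, because an admissible configuration
has $\sum_i|A_i||Z_i|\le\rho+\Phi\le16$.

Let $U$ be the set of vertices $v$ for which some $L(C,v)$ has at most $13$ elements. For
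$v\in U$, let $L(v)$ be a smallest such set, and put $\varphi(v)=\min\{1,3/|L(v)|\}$. For
$v\notin U$, put $\varphi(v)=0$. We shall remove nearly $\sum_v\varphi(v)$ vertices, and
the next lemma shows that this is enough.

\begin{lemma}\label{lem:count}
Every cluster $C$ of $S$ satisfies $\sum_{v\in C}\varphi(v)\ge s-3\rho/5$.
\end{lemma}

\begin{proof}
We may assume that $3\rho<5s$. Step~\ref{step:isolated} and Lemma~\ref{lem:reduced}(1)
leave these cases:
\[
\begin{array}{c|ccccccc}
(s,\rho)&(1,1)&(2,2)&(2,3)&(3,4)&(4,5)&(4,6)&(5,8)\\ \hline
s-3\rho/5&2/5&4/5&1/5&3/5&1&2/5&1/5
\end{array}
\]
If $C=\{v\}$, then by (A1) its group is empty or consists of the one vertex of $N(C)$.
So $\varphi(v)=1$. In the other cases $C$ is cheap. Put $o(v)=p(v,\overline C)$, and call
$v\in C$ {\it local} if $L(C,v)\subseteq C\cup N(C)$. A local vertex has
$|L(C,v)|\le s+|N(C)|\le s+\rho\le13$.

\medskip\noindent
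{\it Claim. If $o(v)\le1$ and $v$ is not local, then $o(v)=1$ and two vertices of $C$ have
$o=0$.}

Take an admissible configuration in which the part $A$ of $v$ has a group $Z$ containing a
vertex $f\notin N(C)$. Put $a=|A|$. If $a=1$, then $w(v,Z)\le o(v)-1\le0$. If $a=s$, then
$w(C,Z)\le w(C,Z-f)-s\le0$ by Lemma~\ref{lem:reduced}(2). Both contradict (A1). So
$2\le a\le s-1$, and the pairs between $A$ and $f$ give
\[ \Phi\ge a(s-a)+a\ge2s-2\ge\rho . \]
By (A2), equality holds throughout. Thus $B=C\setminus A$ is a single part, and only the
pairs between $A$ and $f$ have a defect. By (A1), $Z$ contains a second vertex $y$. Since
$q(vy)=0$, we have $o(v)\ge1$. If $Z'$ is the group of $B$, then (A2) gives
$2a+|B||Z'|\le a|B|$. As $s\le5$, this forces $|B|\ge2$ and $Z'=\emptyset$. The cross pairs
at $B$ have no defect, so all vertices of $B$ have $o=0$. The claim follows.
\medskip

Suppose that two vertices have $o\le1$. By the claim, two vertices are local. In the six
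cases with $s\ge2$ they contribute at least $3/2$, $6/5$, $6/7$, $1$, $3/5$ and $6/13$,
respectively, where for $(4,5)$ we use $|N(C)|\le2$. These amounts suffice.

Otherwise exactly one vertex $v$ has $o(v)\le1$, because $\rho<2s$. It is local by the
claim, and $\rho\ge2s-2$. In the cases $(2,3)$ and $(5,8)$ we have $\varphi(v)\ge3/13>1/5$.
What remains is $s\in\{2,3,4\}$ and $\rho=2s-2$, with $o(v)=0$ and $o=2$ on the rest of $C$.
We show that $L(C,v)$ has at most $s-1$ vertices outside $C$. Then $\varphi(v)$ is at least
$1$, $3/5$ or $3/7$, respectively, which again suffices.

We may assume that $|N(C)|\ge s$, so that
\begin{equation}\label{eq:excess}
\sum_{z\in N(C)}\bigl(p(C,z)-1\bigr)\le s-2 .
\end{equation}
Call $y\in N(C)$ {\it weak} if $p(C,y)=1$. At most $s-2$ vertices of $N(C)$ are not weak, so
it is enough to show that $L(C,v)$ contains at most one weak vertex.

Let a weak vertex $y$ lie in the group $Z$ of the part $A\ni v$ in an admissible
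configuration, and put $a=|A|$. Since $o(v)=0$, every $z\in Z$ has $w(A,z)\le p(A,z)-1$.
Hence (A1) gives
\begin{equation}\label{eq:weak}
1\le w(A,Z)\le p(A,Z)-|Z|\le 2(a-1)-|Z| .
\end{equation}
So $a\ge2$. If $a=2$, then $Z=\{y\}$ and $p(A,y)=2$, which is impossible. Moreover
$w(A,y)\le2p(A,y)-a\le2-a$, and $w(A,Z-y)\le s-2$ by (\ref{eq:excess}). Thus $a<s$.

It follows that $s=4$ and $a=3$, with $p(A,y)=1$ and $w(A,Z-y)=2$. Since $p(A,Z-y)\le3$,
the set $Z-y$ is a single vertex $z$ with $p(A,z)=3$. By (\ref{eq:excess}), $z$ is the only
vertex of $N(C)$ that is not weak, and $p(C,z)=3$. The set $A$ consists of $v$ and the two
vertices of $C$ with $p>0$ to $z$. Finally, $p(A,\overline C)=4$, so $y$ is the only vertex
of $\overline C-z$ with $p(A,y)>0$. Hence $y$ is uniquely determined.
\end{proof}

The following lemma is essentially due to Edwards and Farr \cite{EF}. We include a proof of
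the form that we need.

\begin{lemma}\label{lem:fragment}
Given a graph $H$ with at most $n$ vertices and an integer $h\ge1$, one can find in polynomial
time a vertex set $R$ such that every component of $H[R]$ has at most $h$ vertices and
\[ |R|\ge\sum_{v\in V(H)}\min\Bigl\{1,\frac3{d_H(v)+1}\Bigr\}-\frac{3n}h . \]
\end{lemma}

\begin{proof}
We first find, recursively, a set that has at least the size of the sum and induces a graph
of treewidth at most two. Suppose that some vertex $v$ has degree at most two. Delete it, make
its neighbors adjacent, recurse, and add $v$ to the result. No degree grows. The chosen
neighbors of $v$ share a bag of the tree decomposition, to which we attach a new bag for $v$
and these neighbors. Otherwise delete a vertex of maximum degree $d$ and recurse. The sum loses
$3/(d+1)$, while each of the $d$ neighbors gains at least $3/(d(d+1))$.

Now root the tree decomposition. As long as more than $h$ vertices remain, take a lowest node
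whose subtree contains more than $h$ remaining vertices. Discard the at most three vertices of
its bag, and set aside the other remaining vertices of the subtree. These form components of
at most $h$ vertices. There are at most $n/h$ rounds.
\end{proof}

Let $H$ be the graph on $U$ in which distinct vertices $u,v$ are adjacent when $u\in L(v)$ and
$v\in L(u)$. Then $d_H(v)+1\le|L(v)|$. Fix an integer $h\ge20/\varepsilon$.

\begin{kernelrule}\label{step:pieces}
Apply Lemma~\ref{lem:fragment} to $H$. Collect the components of $H[R]$ into {\it pieces}
$K_1,\dots,K_t$ of at most $2h$ vertices, all but one having at least $h$ vertices. Put
$X=V\setminus R$ and $B_i=X\cap\bigcup_{v\in K_i}L(v)$.
\end{kernelrule}

Two vertices of $U$ in one cluster of $S$ are adjacent in $H$. Therefore
\begin{equation}\label{eq:pieces}
\text{every cluster of $S$ that meets $K_i$ is contained in $K_i\cup B_i$.}
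\end{equation}
Both $K_i$ and $B_i$ have at most $\beta=26h$ vertices.

\paragraph{Removing the pieces.} It is now convenient to speak only of gains, and to allow
arbitrary integer weights $w$, including zero.

\begin{lemma}\label{lem:gadget}
There is a constant $c$, depending only on $\beta$, such that one can compute in polynomial time
integer weights on a set of at most $|X|+2t+c$ vertices whose maximum gain exceeds that of $w$ by
a known integer. All numbers are polynomially bounded in $k$.
\end{lemma}

\begin{proof}
Fix a prime $r\ge2^\beta$. By the sunflower lemma \cite{ER}, any family of more than
$m!(j-1)^m$ sets of size $m$ contains $j$ sets whose pairwise intersections are all equal, and
these can be found in polynomial time. Pad each $B_i$ with private elements to size $\beta+1$,
and apply the lemma repeatedly with $j=r^2$. This puts all but a constant number of pieces into
{\it batches} of $r^2$ pieces, such that within a batch any two sets $B_i$ intersect in the same
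{\it core}. Return the vertices of the other pieces to $X$, which accounts for $c$, and let $t$
now count the pieces that remain. Property (\ref{eq:pieces}) still holds.

For $A\subseteq B_i$, let $g_i(A)$ be the maximum gain of a partition of $K_i\cup A$, computed by
brute force. By (\ref{eq:pieces}), the maximum gain of $w$ is the maximum of
\begin{equation}\label{eq:table}
\sum_i g_i(A_i)+\Bigl(\text{gain of a partition of } X\setminus\bigcup_i A_i\Bigr)
\end{equation}
over all such partitions and all pairwise disjoint sets $A_i\subseteq B_i$.

\medskip\noindent
{\it New vertices.} Consider one batch. Number the elements of each $B_i$ injectively from
$\{1,\dots,\beta\}$, with the same numbering of the core for all $i$. A {\it pattern} is a set
$\tau\subseteq\{1,\dots,\beta\}$, and $A_i(\tau)$ is the set of elements of $B_i$ whose numbers
lie in $\tau$. Identify the patterns with distinct elements of $\mathbb Z_r$, and index the pieces
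of the batch by the pairs $(a,b)\in\mathbb Z_r^2$.

Create a {\it controller} $z_i$ for each piece. Create a {\it label} $(\tau,j)$ for each pattern
$\tau$ and each $j\in\mathbb Z_r$, separately for each batch. A batch has $2^\beta r\le r^2$
labels, so there are at most $2t$ new vertices. The piece with index $(a,b)$ {\it owns} the labels
$(\tau,a+b\tau)$ of its batch. Two pieces own at most one common label, since two lines meet at
most once. For a label $\ell$ with pattern $\tau$, let $W(\ell)$ be the union of the sets
$A_i(\tau)$ over its owners.

\medskip\noindent
{\it New weights.} Delete the pieces, keep the weights inside $X$, and set
\begin{align*}
w'(\ell x)&=-M &&\text{if } x\in W(\ell),\\
w'(z_ix)&=2M &&\text{if } x\in B_i,\\
w'(z_ix)&=0 &&\text{if } x\in X\setminus B_i,\\
w'(z_i\ell)&=D-M|A|+g_i(A)-w(A) &&\text{if $i$ owns $\ell$},\\
w'(z_iz_j)&=-w(A,A') &&\text{if $i,j$ own a common label and } A\cap A'=\emptyset .
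\end{align*}
Here $A=A_i(\tau)$ and $A'=A_j(\tau)$, where $\tau$ is the pattern of the label concerned. Every
other pair is {\it forbidden} and has weight $-F$; this includes all pairs of labels. Choose $M$
larger than twice the total absolute value of all terms built from $w$ and the $g_i$. Choose $D$
larger than twice the total absolute value of those terms and the terms in $M$. Choose $F$ larger
than twice the total absolute value of all other weights. These numbers are polynomially bounded
in $k$.

\medskip\noindent
{\it Correctness.} Take disjoint sets $A_i\subseteq B_i$ and a partition of the rest of $X$. Choose
patterns with $A_i(\tau_i)=A_i$, and put $z_i$ and $A_i$ into the cluster of the label with pattern
$\tau_i$ that $i$ owns. No forbidden pair is joined. Each vertex of $A_i$ receives $2M-M$, which
cancels the term $-M|A_i|$. In the cluster of a label, the weights between vertices of $X$ cancel
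against the terms $-w(A_i)$ and $-w(A_i,A_j)$. So the gain is $tD$ plus the value
(\ref{eq:table}). Call such a partition {\it regular}. One exists, for instance with all $A_i$ empty.

Now take a partition of maximum gain. By the choice of $F$, it joins no forbidden pair. By the
choice of $D$ and comparison with a regular partition, every controller $z_i$ lies with exactly one
label, which $i$ owns. Let $\tau_i$ be the pattern of that label, and put $A_i=A_i(\tau_i)$.
Controllers in the same cluster have disjoint sets $A_i$.

Let $x\in X$ lie in the cluster of a label $\ell$, so that $x\in W(\ell)$. If $z_i$ is in this
cluster and $x\in B_i$, then $x\in A_i$. Indeed, $x\in A_j(\tau_i)$ for some owner $j$ of $\ell$,
and if $j\neq i$, then $x$ is in the core, where the numberings agree. Hence the total weight from
$x$ to $\ell$ and its controllers is $M$ if $x$ belongs to the set $A_i$ of one of them, and $-M$
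otherwise.

The terms in $M$ therefore add up to $-M(m_1+m_2)$. Here $m_1$ counts the pairs $(i,x)$ with
$x\in A_i$ outside the cluster of $z_i$, and $m_2$ counts the vertices of $X$ that lie with a label
but belong to none of the sets $A_i$ of its controllers. By the choice of $M$, we have $m_1=m_2=0$.
So the sets $A_i$ are pairwise disjoint, and the same cancellation shows that the gain is $tD$ plus
a value of the form (\ref{eq:table}). Thus the maximum gain has grown by exactly $tD$.
\end{proof}

The reduced instance is a yes-instance exactly when $w$ admits gain at least $p(V)-k$. Let $\theta$
be the corresponding threshold for $w'$, and let $n'$ be the new number of vertices.

\begin{kernelrule}\label{step:output}
Apply Lemma~\ref{lem:gadget}. Multiply all weights by $n'^2$, and replace each zero weight by $-1$.
Output the graph of positive pairs, with the absolute values of the weights as $\pi$, and with $k'$
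equal to the total weight of its edges minus $n'^2(\theta-1)+1$.
\end{kernelrule}

There are fewer than $n'^2$ pairs. So a partition has gain at least $\theta$ before the scaling if
and only if it has gain at least $n'^2(\theta-1)+1$ afterwards. The output is therefore an
equivalent instance of weighted {\sc cluster editing}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the number of vertices remains to be bounded. The current budget $k$ is at most the original
one, and $n\le2k$. If the instance is a yes-instance, Lemma~\ref{lem:count} gives
\[ n-\sum_{v\in V}\varphi(v)\le\frac35\sum_{C\in S}\rho(C)\le\frac65k . \]
After Step~\ref{step:pieces} we have $|X|\le6k/5+6k/h$ and $t\le2k/h+1$. Consequently
\[ n'\le\frac65k+\frac{10k}h+c+2\le\Bigl(\frac65+\frac\varepsilon2\Bigr)k+c+2 . \]
If $k\ge2(c+2)/\varepsilon$, this is at most $(6/5+\varepsilon)k$, and we reject whenever $n'$ is
larger. For smaller $k$ the reduced instance has constant size, and we solve it directly. Whenever
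the answer is known, we output the empty graph with budget $0$ or $-1$.
\end{proof}

\section{On the order of the kernel size}\label{sec:lower}

We use the following result of Dell and van Melkebeek \cite{DvM}, in the form given by Bodlaender,
Jansen and Kratsch \cite{BJK}. Suppose that a polynomial-time algorithm takes $t$ instances of an
NP-hard problem, each of size at most $m$ and all in one class of a polynomial equivalence relation.
Suppose that it outputs an instance of a parameterized problem, with parameter
$\sqrt t\cdot m^{{\cal O}(1)}$, that is a yes-instance exactly when some input is. Then the
parameterized problem has no compression to ${\cal O}(k^{2-\varepsilon})$ bits, unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Arranging the inputs in a square table, as we do next, is
an idea of Dell and Marx \cite{DM}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $t=r^2$ instances $(G_{ij},\ell)$ of {\sc clique}, where $1\le i,j\le r$, all on the vertex set
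$\{1,\dots,m\}$ and with the same $\ell\le m$. Repeating inputs makes $t$ a square. Create blocks
$P_1,\dots,P_r$ and $P'_1,\dots,P'_r$, each a copy of $\{1,\dots,\ell\}\times\{1,\dots,m\}$.

Two vertices in one block are {\it compatible} if their first coordinates differ. Vertices
$(a,u)\in P_i$ and $(b,v)\in P'_j$ are compatible if $a=b$ and $u=v$, or if $a\neq b$ and
$uv\in E(G_{ij})$. No other pairs are compatible. A pairwise compatible set has at most $2\ell$
vertices, and one of size $2\ell$ exists exactly when some $G_{ij}$ has a clique of size $\ell$.

Join a new vertex $z$ to all $N=2r\ell m$ block vertices by edges of weight $2\ell$. All other pairs
are non-edges, of weight $1$ if compatible and $+\infty$ otherwise. In a solution of finite cost, the
cluster of $z$ contains some number $x\le2\ell$ of pairwise compatible vertices. The cost is at least
$2\ell(N-x)+\binom x2$, with equality when all other clusters are singletons. This expression is
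strictly decreasing for $0\le x\le2\ell$. Let $k$ be its value at $x=2\ell$. We obtain a yes-instance
exactly when some input is one, and $k={\cal O}(m^3\sqrt t)$. This proves the first assertion.

In a kernel with a polynomially bounded parameter $k'$, we may lower all weights to at most $k'+1$.
With ${\cal O}(k^{1-\varepsilon})$ vertices, it could then be written in
${\cal O}(k^{2-2\varepsilon}\log k)$ bits. This proves the second assertion.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems \ref{thm:main} and \ref{thm:lower} determine the number of vertices up to a factor
$k^{o(1)}$, for kernels with a polynomially bounded parameter and under the stated assumption. They
do not determine the best constant. In particular, we have not reached $k$ vertices. Apart from the
exception in Lemma~\ref{lem:reduced}(1), the only clusters that stand in the way are those with
$\rho\in\{2s-2,2s-1\}$. A triangle with $\rho=5$ already gives the ratio $6/5$ in our count. Our
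proofs of Lemmas \ref{lem:loose} and \ref{lem:count} do not extend as they stand to $\rho=2s-1$,
where one more unit of defect is available.

It is also open whether $\varepsilon k$ vertices suffice for every $\varepsilon>0$. Such kernels are
known when the solution must have two clusters \cite{HKN}, and a sublinear kernel is known for a
related deletion problem \cite{BBP}. Dynamic programming over subsets solves an instance with $n$
vertices in time $3^n$ times a polynomial, however large the weights. A positive answer would
therefore solve {\sc cluster editing} in time $2^{\varepsilon k}n^{{\cal O}(1)}$ for every
$\varepsilon>0$. Firbas and Sorge \cite{FS} recently obtained this running time from the announced
refutations of the Exponential Time Hypothesis. Their method branches into superpolynomially many
instances and does not give a kernel.

Finally, the gadget of Lemma~\ref{lem:gadget} needs large weights even when the input has unit
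weights. Our theorem therefore does not improve the bound $2k$ when the output must be unweighted,
or when $k'\le k$ is required. Both would be natural next steps.

\end{document}
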